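\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\title[A short proof for multi-peak solutions]{A short proof of the existence, relative Morse index and counting theorems for multi-peak solutions of subcritical Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
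\subjclass[2020]{35J47, 35B25, 35B40, 35P15}
\keywords{Hamiltonian elliptic system, multi-peak solutions, local uniqueness, relative Morse index, Birman--Schwinger operator}
\begin{document}
\begin{abstract}
Q.~Guo recently proved existence, local uniqueness and nondegeneracy for
positive solutions of a singularly perturbed Hamiltonian system with peaks
at $k$ nondegenerate critical points $P_i$ of the potential $a$. The same
work determines the small eigenvalues, shows that the relative Morse index
is $k+\sum_i\ind D^2a(P_i)$, and gives two exact counts. We give a shorter
proof of all these theorems under the same hypotheses.

We write one equation for each peak and add to it the translation identity,
divided by $\eps$. The resulting equation is nondegenerate at $\eps=0$.
One contraction gives existence, uniqueness and the second-order expansions,
and the counts follow by a diagonal argument. The spectral gap and the
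index come from the norm convergence of one compact self-adjoint operator.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns classical solutions of
\begin{equation}\label{eq:system}
 \begin{cases}
 -\eps^2\Delta u+a(x)u=v^p&\text{in }\R^N,\\
 -\eps^2\Delta v+a(x)v=u^q&\text{in }\R^N,\\
 u,v>0,\qquad u(x),v(x)\to0&\text{as }|x|\to\infty,
 \end{cases}
\end{equation}
for small $\eps>0$. The standing hypotheses are
\begin{equation}\label{eq:hyp}
 \begin{gathered}
 N\ge2,\qquad p,q>1,\qquad \frac1{p+1}+\frac1{q+1}>\frac{N-2}N,\\
 a\in C_b^4(\R^N),\qquad 0<a_*\le a\le a^*.
 \end{gathered}
\end{equation}
We fix distinct critical points $P_1,\dots,P_k$ of $a$ whose Hessians
$H_i=D^2a(P_i)$ are invertible.

For the scalar equation, solutions with peaks at such points go back to
Floer and Weinstein \cite{FW} and Oh \cite{Oh}. Their uniqueness was studied
by Cao and Heinz \cite{CH} and by Cao, Li and Luo \cite{CLL}. Deng, Feng, Guo
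and Xie \cite{DFGX} treat the index and uniqueness for the fractional
equation. For Hamiltonian systems, Ramos and Tavares \cite{RT} obtained
multiple peaks in potential wells; see also the survey \cite{BDT}.

The five theorems below are due to Guo \cite{G}, whose proof is the only one
we know. There, existence comes from a projected equation and the Brouwer
degree. Uniqueness comes from a blow-up analysis of the difference of two
solutions. The small eigenvalues are found by a Schur complement. The index
requires a second Schur complement, the localization of a nonlocal form and
a study of eigenvalue crossings. Our contribution is a proof which needs
none of these steps. It rests on two observations.

The first concerns the degeneracy caused by translations. We give each peak
its own equation, written in a frame attached to its center $\xi_i$. Up to a
negligible interaction, $\xi_i$ then appears only in the potential. Testing
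this equation with the derivatives of the unknown gives $\eps F_i=0$, where
$F_i$ is close to a positive multiple of $\nabla a(\xi_i)$. We add $F_i$
times the translation modes to the equation. This does not change the
nearby solutions, but the linearization at $\eps=0$ becomes invertible, as
an operator on the corrections and the centers together. The contraction
principle therefore applies in a ball whose radius does not depend on
$\eps$. Only one derivative of the powers is needed.

The second concerns the strong indefiniteness of the Hessian. Its relative
index is the number of eigenvalues above $1$ of a compact self-adjoint
operator. This operator converges in norm to the direct sum of its
one-peak versions. The convergence gives both the spectral gap and the
contribution of the profiles to the index.

Several ingredients are borrowed. Magnus \cite{M} constructed scalar
multi-peak solutions from a system with one equation per peak. Adding a term
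which a conservation law forces to vanish is the unfolding device used for
periodic orbits of conservative systems \cite{MA}. The compact operator is
that of Birman and Schwinger, which Klaus and Simon \cite{KS} used for distant
potential wells. Lemma~\ref{lem:modes-abstract} is a standard argument from
the theory of multiple wells \cite{HS}. From \cite{G} we keep four ideas: the
translation identity as the equation for the centers, derivatives of the
solution as approximate eigenfunctions, the second variation in
Lemma~\ref{lem:index-one}, and the exclusion of an extra peak by its mass.
Everything we need about these is proved below.

\subsection{Main conclusions}

The limiting system with mass $b>0$ is
\begin{equation}\label{eq:limit}
 (-\Delta+b)U=V^p,\qquad(-\Delta+b)V=U^q\qquad\text{in }\R^N.
\end{equation}
We use the same three known facts about it as \cite{G}.
\begin{enumerate}
\item[(W1)] There is a smooth positive solution $W_b=(U_b,V_b)$, radial and
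decreasing, which decays exponentially together with its gradient. The
function $V_b^p$ maximizes
$\|(-\Delta+b)^{-1}h\|_{q+1}/\|h\|_{(p+1)/p}$ over $0\ne h\in L^{(p+1)/p}$.
\item[(W2)] The kernel in $H^2(\R^N)^2$ of the linearization of
\eqref{eq:limit} at $W_b$ is spanned by $\partial_1W_b,\dots,\partial_NW_b$.
\item[(W3)] Every positive solution of \eqref{eq:limit} in $H^1(\R^N)^2$ is a
translate of $W_b$.
\end{enumerate}
For $b=1$, (W1) is in \cite[Theorems~1.8--1.9]{BMR} and
\cite[Theorem~6.4]{BDT}, and (W2)--(W3) are \cite[Theorem~1.2]{CR}. We take
these references and formulations from \cite{G}. Other masses are reached by
the scaling
\begin{equation}\label{eq:scaling}
 W_b(y)=\bigl(b^{\frac{p+1}{pq-1}}U_1(\sqrt b\,y),\
              b^{\frac{q+1}{pq-1}}V_1(\sqrt b\,y)\bigr).
\end{equation}
Fact (W3) enters only in Theorem~\ref{thm:mass}. From now on we abbreviate
$b_i=a(P_i)$ and $W_i=(U_i,V_i)=W_{b_i}$, and put
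\[
 M_i=\int U_iV_i,\qquad d_i=\int|\partial_1W_i|^2,\qquad
 \nu_i=\frac1{2NM_i}\int|y|^2U_iV_i.
\]
A family, or a sequence, of solutions $\widetilde z_\eps$ of
\eqref{eq:system} with $\eps\to0$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
 \Bigl\|\widetilde z_\eps-\sum_iW_i\Bigl(\frac{\cdot-\eta_i}\eps\Bigr)
 \Bigr\|_\infty\to0
 \quad\text{for some points }\eta_i=\eta_{i,\eps}\to P_i.
\end{equation}

\begin{theorem}\label{thm:exist}
For small $\eps$ there are a solution $z_\eps=(u_\eps,v_\eps)$ of
\eqref{eq:system} and points $\xi_i=\xi_{i,\eps}$ such that, for every
$1<t<\infty$,
\begin{equation}\label{eq:main}
 \sum_i|\xi_i-P_i|+
 \Bigl\|z_\eps(\eps\,\cdot)-\sum_iW_{a(\xi_i)}(\cdot-\xi_i/\eps)
 \Bigr\|_{W^{2,t}}=O(\eps^2).
\end{equation}
Every admissible family coincides with $z_\eps$ for small $\eps$.
\end{theorem}

By the last assertion, the next two theorems apply to all admissible
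families. Let $S(u,v)=(v,u)$, $A_\eps=-\eps^2\Delta+a$ and
$B_\eps=\diag(qu_\eps^{q-1},pv_\eps^{p-1})$. The Hessian of the action is the
self-adjoint operator $\cH_\eps=SA_\eps-B_\eps$ in $L^2(\R^N)^2$, with domain
$H^2(\R^N)^2$. The linearization of \eqref{eq:system} is $S\cH_\eps$.

\begin{theorem}\label{thm:spectrum}
There is $\gamma>0$ such that, for small $\eps$, the spectrum of $\cH_\eps$
in $(-\gamma,\gamma)$ consists of $kN$ eigenvalues, counted with
multiplicity. They have the form $\eps^2\mu_j+o(\eps^2)$, where
$\mu_1,\dots,\mu_{kN}$ are the eigenvalues of $\diag(M_id_i^{-1}H_i)_{i=1}^k$.
In particular $\ker\cH_\eps=\{0\}$, and exactly $\sum_i\ind H_i$ of them are
negative.
\end{theorem}

The relative Morse index is
\[
 m_{\rm rel}(z_\eps)=\sum_{0<t<1}\dim\ker(SA_\eps-tB_\eps).
\]
Since $B_\eps>0$ is relatively compact, each term comes from isolated
eigenvalues which cross zero downward as $t$ increases. Indeed, the
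derivative of such an eigenvalue is $-\jp{B_\eps w,w}<0$ for a unit
eigenfunction $w$.

\begin{theorem}\label{thm:index}
For small $\eps$ we have $m_{\rm rel}(z_\eps)=k+\sum_{i=1}^k\ind H_i$.
\end{theorem}

Now take $m$ distinct nondegenerate critical points $P_1,\dots,P_m$. For
$\emptyset\ne J\subset\{1,\dots,m\}$, let $z_{J,\eps}$ be the solution of
Theorem~\ref{thm:exist} for the points $P_j$, $j\in J$. Let
$\mathcal U_{\eps,J}(\delta,\rho)$ be the set of $z\in C_0(\R^N)^2$ such that
\[
 \Bigl\|z-\sum_{j\in J}W_j\Bigl(\frac{\cdot-\eta_j}\eps\Bigr)\Bigr\|_\infty
 <\delta\quad\text{for some }\eta_j\in B_\rho(P_j).
\]

\begin{theorem}\label{thm:count}
There are $\delta,\rho>0$ such that, for small $\eps$, the sets
$\mathcal U_{\eps,J}(\delta,\rho)$ are pairwise disjoint and $z_{J,\eps}$ is
the only solution of \eqref{eq:system} in $\mathcal U_{\eps,J}(\delta,\rho)$.
Their union thus contains $2^m-1$ solutions. The solution $z_{J,\eps}$ is
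nondegenerate, its relative index is $\sum_{j\in J}(1+\ind H_j)$, and the sum
of its components has exactly $|J|$ local maximum points.
\end{theorem}

For a solution $z$ of \eqref{eq:system}, put
$\mathcal Q_\eps(z)=\eps^{-N}\int u^{q+1}=\eps^{-N}\int v^{p+1}$. These
integrals are finite and equal by Lemma~\ref{lem:decay}. Put also
$Q(b)=\int U_b^{q+1}$ and $Q_*=\min_{[a_*,a^*]}Q$. Let
$\mathcal A_{\eps,J}(\rho,\delta,\kappa)$ be the set of solutions with
\[
 \max_{\overline{B_\rho(P_j)}}(u+v)\ge\delta\quad(j\in J),\qquad
 \mathcal Q_\eps(z)\le\sum_{j\in J}Q(b_j)+Q_*-\kappa.
\]

\begin{theorem}\label{thm:mass}
Let $0<\kappa<Q_*$ and $0<\delta<\frac12\min_j(U_j(0)+V_j(0))$. There is
$\rho>0$ such that $\mathcal A_{\eps,J}(\rho,\delta,\kappa)=\{z_{J,\eps}\}$
for small $\eps$ and every nonempty $J$. These classes are therefore disjoint
and contain $2^m-1$ solutions in all. Moreover
$\mathcal Q_\eps(z_{J,\eps})\to\sum_{j\in J}Q(b_j)$.
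\end{theorem}

The second-order expansions and concentration limits of \cite{G} are
recovered in Proposition~\ref{prop:shape}.

Section~\ref{sec:setting} sets up the function spaces.
Sections~\ref{sec:construction} and \ref{sec:uniqueness} prove
Theorem~\ref{thm:exist}. Theorems~\ref{thm:spectrum} and \ref{thm:index} are
proved in Sections~\ref{sec:spectrum} and \ref{sec:index}.
Section~\ref{sec:shape} describes the peaks, and Section~\ref{sec:count}
contains the two counts.

\section{Weighted spaces and the limiting linearization}\label{sec:setting}

For $z=(u,v)$ write $f(z)=(v_+^p,u_+^q)$, and let
$\alpha=\min\{1,p-1,q-1\}$. Then $f(0)=0$, $f'(0)=0$, and $f'$ is
$\alpha$-H\"older continuous on bounded subsets of $\R^2$. We have
$f'(W_i)=SB_i$, where $B_i=\diag(qU_i^{q-1},pV_i^{p-1})$. The $L^2$ inner
product is $\jp{\cdot,\cdot}$.

Put $\jp y=(1+|y|^2)^{1/2}$ and $\|h\|_{(\sigma)}=\sup\jp y^\sigma|h(y)|$. Fix
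$s=(N+7)/\alpha$. We use the Banach spaces $X\subset C^1(\R^N)^2$ and
$Y\subset C(\R^N)^2$ defined by the norms
\[
 \|w\|_X=\|w\|_{(s)}+\|\nabla w\|_{(s)},\qquad\|h\|_Y=\|h\|_{(s+2)}.
\]
Since $s\alpha\ge2$, the map $f$ sends $X$ into $Y$. For $Z,Z'$ in a bounded
subset of $X$,
\begin{equation}\label{eq:holder}
 \|(f'(Z)-f'(Z'))w\|_Y\le C\|Z-Z'\|_X^\alpha\|w\|_X.
\end{equation}
The two extra powers in $Y$ will absorb the variation of the potential.

\subsection{The resolvent and decay}

Let $\Gamma_b>0$ be the convolution kernel of $(-\Delta+b)^{-1}$. Its
integral is $1/b$, and both $\Gamma_b$ and $\nabla\Gamma_b$ are integrable
with exponential decay. In this subsection $c,c'$ denote continuous functions
with values in $[a_*,a^*]$. The constants do not depend on them.

\begin{lemma}\label{lem:resolvent}
For bounded $h$, the equation $(-\Delta+c)w=h$ has a unique bounded solution
$w=R_ch$. If $h\ge0$, then $\Gamma_{a^*}*h\le R_ch\le\Gamma_{a_*}*h$.
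Furthermore,
\begin{gather}
 \|R_ch\|_{(\sigma)}+\|\nabla R_ch\|_{(\sigma)}\le C_\sigma\|h\|_{(\sigma)}
 \qquad(\sigma\ge0),\label{eq:R}\\
 \|R_c-R_{c'}\|_{Y\to X}\le C\|c-c'\|_{(-2)}.\label{eq:R-diff}
\end{gather}
The operator $R_c:Y\to X$ is compact, and its range lies in $H^2$.
\end{lemma}

\begin{proof}
For bounded $w$ the equation is equivalent to
$w=\Gamma_{a^*}*(h+(a^*-c)w)$. The right side is a contraction of $L^\infty$.
For $h\ge0$ the terms of its Neumann series are nonnegative and increase when
$c$ decreases. This gives the two-sided bound. The inequality
$\jp y\le2\jp{y'}\jp{y-y'}$ shows that convolution with $\Gamma_b$ or
$\nabla\Gamma_b$ preserves the weighted norms. This proves \eqref{eq:R},
first for $w$ and then for $\nabla w$.

Estimate \eqref{eq:R-diff} follows from $R_c-R_{c'}=R_c(c'-c)R_{c'}$.
Compactness follows from \eqref{eq:R} with $\sigma=s+2$, interior
$C^{1,1/2}$ estimates and the Arzel\`a--Ascoli theorem. Finally $w$ and
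$\Delta w$ lie in $L^2$ when $h\in Y$.
\end{proof}

Fix $h_0>0$ with $h_0^{p-1},h_0^{q-1}\le a_*/2$.

\begin{lemma}\label{lem:decay}
Let $z=(u,v)\ge0$ be a bounded solution of $(-\Delta+c)z=f(z)$. If
$u,v\le h_0$ outside finitely many balls $B_L(y_j)$, then
\[
 u+v\le C\sum_je^{-c_0|y-y_j|},
\]
where $c_0>0$ is fixed and $C$ depends only on $L$ and a bound for $\|z\|_\infty$.
In particular, if $z\to0$ at infinity, then $z\in H^2$ and
$\int u^{q+1}=\int v^{p+1}<\infty$.
\end{lemma}

\begin{proof}
Adding the equations gives $(-\Delta+a_*/2)(u+v)\le C\sum_j1_{B_L(y_j)}$.
Convolve this inequality with $\Gamma_{a_*/2}$. For the last assertion,
$z,\Delta z\in L^2$, and both integrals equal $\jp{(-\Delta+c)u,v}$.
\end{proof}

\subsection{The linearization at one profile}

Define
\[
 \Lambda_i=I-R_{b_i}f'(W_i),\qquad
 X_i=\{w\in X:\jp{w,\partial_jW_i}=0,\ 1\le j\le N\}.
\]
Differentiation of \eqref{eq:limit} gives
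$\partial_jW_i=R_{b_i}SB_i\partial_jW_i$, so $\partial_jW_i\in X\cap H^2$.
The matrix
\[
 g_i=\bigl(\jp{B_i\partial_jW_i,\partial_lW_i}\bigr)_{j,l}
\]
is positive definite. For $\zeta\in\R^N$ we write
$\zeta\cdot\nabla W_i=\sum_j\zeta_j\partial_jW_i$.

\begin{lemma}\label{lem:linear}
The map $(w,\zeta)\mapsto\Lambda_iw+\zeta\cdot\nabla W_i$ is an isomorphism
from $X_i\times\R^N$ onto $X$. If the image of $(w,\zeta)$ is even, then $w$
is even and $\zeta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:resolvent}, $\Lambda_i$ is a compact perturbation of the
identity on $X$. By (W2) its kernel is spanned by the $\partial_jW_i$. Hence
it maps $X_i$ isomorphically onto a closed subspace of codimension $N$. The
symmetry of $R_{b_i}S$ gives $\jp{\Lambda_iw,B_i\partial_jW_i}=0$. Since $g_i$
is invertible, the $\partial_jW_i$ span a complement of that subspace. If the
image of $(w,\zeta)$ is even, then $(w(-\,\cdot),-\zeta)$ has the same image.
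\end{proof}

In particular there is a unique $\Phi_i\in X_i$, and it is even, with
\begin{equation}\label{eq:corrector}
 (-\Delta+b_i-f'(W_i))\Phi_i=-\tfrac12(y\cdot H_iy)W_i.
\end{equation}

\section{Construction by one contraction}\label{sec:construction}

We split the system into $k$ weakly coupled equations. We then remove their
degeneracy and solve for the corrections and the centers at the same time.

\subsection{One equation for each peak}

Choose $\ell>0$ so that the balls $B_{4\ell}(P_i)$ are disjoint. Choose
smooth functions $\theta_i\ge0$ with bounded derivatives such that
$\sum_i\theta_i=1$ on $\R^N$ and $\theta_i=1$ on $B_{2\ell}(P_i)$. Given
centers with $|\xi_i-P_i|\le\ell$ and $Z=(Z_1,\dots,Z_k)\in X^k$, put
\begin{equation}\label{eq:sum}
 z(x)=\sum_jZ_j\Bigl(\frac{x-\xi_j}\eps\Bigr).
\end{equation}
Let $a_i(y)$, $\chi_i(y)$ and $z_i(y)$ be the values of $a$, $\theta_i$ and
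$z$ at $x=\xi_i+\eps y$. Consider the equations
\begin{equation}\label{eq:split}
 (-\Delta+a_i)Z_i=\chi_if(z_i)=:f(Z_i)+E_i,\qquad1\le i\le k.
\end{equation}
Their sum, in the variable $x$, is $A_\eps z=f(z)$.

Write $z_i=Z_i+T_i$, where $T_i(y)=\sum_{j\ne i}Z_j(y_j)$ and
$y_j=y+(\xi_i-\xi_j)/\eps$. Put $\omega=\max\{\jp y,\eps^{-1}\}$. If
$x\in\supp\theta_i$ and $j\ne i$, then $|x-\xi_j|\ge\ell$, and hence
$|x-\xi_i|\le C|x-\xi_j|$. Therefore
\begin{equation}\label{eq:geometry}
 \omega\le C\jp{y_j}\ \text{ on }\supp\chi_i\quad(j\ne i),\qquad
 \omega\le C\jp y\ \text{ on }\supp(1-\chi_i).
\end{equation}

\begin{lemma}\label{lem:interaction}
For $Z$ in a bounded subset of $X^k$, the map $(Z,\xi)\mapsto E_i\in Y$ and
its Lipschitz constant are $O(\eps^4)$.
\end{lemma}

\begin{proof}
Fix $y$, and let a dot denote the derivative along a segment of unit speed
in $(Z,\xi)$. Then
\[
 \dot E_i=\chi_if'(z_i)\dot T_i+\bigl[\chi_if'(z_i)-f'(Z_i)\bigr]\dot Z_i
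          +\dot\chi_if(z_i).
\]
On $\supp\chi_i$, \eqref{eq:geometry} gives
$|T_i|+\eps|\dot T_i|\le C\omega^{-s}$ and $|z_i|\le C\jp y^{-s}$. The first
term is thus at most
$C\eps^{-1}\jp y^{-s\alpha}\omega^{-s}\le C\eps^{-1}\jp y^{-s}\omega^{-s\alpha}$.
The bracket is $O(\omega^{-s\alpha})$. This follows from the H\"older
continuity of $f'$ where $\chi_i=1$, and from $\omega\le C\jp y$ elsewhere.
The last term vanishes unless $\omega\le C\jp y$, and then it is
$O(\jp y^{-s}\omega^{-s\alpha})$. Altogether
\[
 |\dot E_i|\le C\eps^{-1}\jp y^{-s}\omega^{-s\alpha}
 \le C\eps^{s\alpha-3}\jp y^{-s-2},\qquad s\alpha-3\ge4.
\]
Since $E_i=0$ at $Z=0$, the bound on $E_i$ follows as well.
\end{proof}

\subsection{Adding the translation identity}

Write $Z_i=(Z_i^1,Z_i^2)$, and define $F_i\in\R^N$ by
\[
 F_{ij}=\int(\partial_ja)(\xi_i+\eps y)\,Z_i^1Z_i^2\,dy
        +\eps^{-1}\jp{E_i,S\partial_jZ_i}.
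\]
For any $Z\in(X\cap H^2)^k$ we have
\begin{equation}\label{eq:noether}
 \jp{(-\Delta+a_i)Z_i-f(Z_i)-E_i,\ S\partial_jZ_i}=-\eps F_{ij}.
\end{equation}
Indeed, the terms with $\Delta$ and $f$ are integrals of derivatives, and the
term with $a_i$ is $\int a_i\,\partial_j(Z_i^1Z_i^2)$.

Set $Z_i=W_i+w_i$ and $\xi_i=P_i+\zeta_i$. Let $\mathcal B_r$ be the closed
ball of radius $r\le\min\{1,\ell\}$ about zero in $\prod_i(X_i\times\R^N)$.
Define $G:\mathcal B_r\to X^k$ by
\begin{equation}\label{eq:G}
 G_i(w,\zeta)=Z_i-R_{a_i}\bigl(f(Z_i)+E_i\bigr)+F_i\cdot\nabla W_i.
\end{equation}

\begin{lemma}\label{lem:unfold}
For small $r$ and $\eps$, a point of $\mathcal B_r$ solves \eqref{eq:split}
if and only if it is a zero of $G$.
\end{lemma}

\begin{proof}
In both cases $Z_i\in H^2$. If \eqref{eq:split} holds, then $F_i=0$ by
\eqref{eq:noether}, so $G=0$. If $G=0$, apply $-\Delta+a_i$ to \eqref{eq:G}
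and use \eqref{eq:noether}. This gives
\[
 \eps F_{ij}=\sum_l\jp{(-\Delta+a_i)\partial_lW_i,\ S\partial_jZ_i}F_{il}.
\]
The matrix on the right is $g_i+O(r+\eps)$. Hence $F_i=0$, and
\eqref{eq:split} follows.
\end{proof}

\subsection{Solving the equation}

\begin{proposition}\label{prop:contraction}
There is $r_0>0$ such that, for small $\eps$, \eqref{eq:split} has exactly one
solution in $\mathcal B_{r_0}$. It satisfies
\begin{equation}\label{eq:expansion}
 w_i=\eps^2\Phi_i+o(\eps^2)\ \text{ in }X,\qquad
 \zeta_i=-\eps^2\nu_iH_i^{-1}\nabla\Delta a(P_i)+o(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear} and the invertibility of $H_i$, the operator
\[
 \mathcal T(w,\zeta)_i=\Lambda_iw_i+(M_iH_i\zeta_i)\cdot\nabla W_i
\]
is an isomorphism onto $X^k$. It does not depend on $\eps$. Since
$W_i=R_{b_i}f(W_i)$,
\begin{align*}
 (G-\mathcal T)_i={}&-R_{b_i}\bigl[f(Z_i)-f(W_i)-f'(W_i)w_i\bigr]
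   -(R_{a_i}-R_{b_i})f(Z_i)\\
  &-R_{a_i}E_i+(F_i-M_iH_i\zeta_i)\cdot\nabla W_i.
\end{align*}
We bound the Lipschitz constants of these four terms on $\mathcal B_r$. The
first is $O(r^\alpha)$ by \eqref{eq:holder}. Since $\nabla a(P_i)=0$,
\[
 |\nabla a(\xi_i+\eps y)|+|D^2a(\xi_i+\eps y)-H_i|\le C(r+\eps)\jp y,\qquad
 |a_i-b_i|\le C(r+\eps)^2\jp y^2.
\]
By \eqref{eq:R-diff}, the operator $R_{a_i}-R_{b_i}:Y\to X$ has norm
$O((r+\eps)^2)$ and Lipschitz constant $O(r+\eps)$ in $\xi_i$. So the second
constant is $O(r+\eps)$, and the third is $O(\eps^4)$ by
Lemma~\ref{lem:interaction}. The integral in $F_i$ has derivative
$O(r+\eps)$ in $w_i$ and derivative $M_iH_i+O(r+\eps)$ in $\zeta_i$. The
remaining part of $F_i$ has Lipschitz constant $O(\eps^3)$. Consequently
\begin{equation}\label{eq:lipschitz}
 \operatorname{Lip}(G-\mathcal T;\mathcal B_r)\le C(r^\alpha+\eps).
\end{equation}

At the origin, $W_i-R_{a_i}f(W_i)=R_{a_i}((a_i-b_i)W_i)$. Taylor's formula at
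$P_i$ and the radial symmetry of $U_iV_i$ give
\begin{equation}\label{eq:G0}
 G_i(0)=\eps^2\Bigl[R_{b_i}\bigl(\tfrac12(y\cdot H_iy)W_i\bigr)
   +M_i\nu_i\nabla\Delta a(P_i)\cdot\nabla W_i\Bigr]+O(\eps^3)
 \quad\text{in }X.
\end{equation}
Fix $r_0$ small. For small $\eps$, the map $I-\mathcal T^{-1}G$ sends
$\mathcal B_{r_0}$ into itself with Lipschitz constant at most $1/2$. Thus $G$
has exactly one zero there, of norm at most
$2\|\mathcal T^{-1}G(0)\|=O(\eps^2)$. Now \eqref{eq:lipschitz} with
$r=C\eps^2$ shows that this zero is $-\mathcal T^{-1}G(0)+o(\eps^2)$. By
\eqref{eq:corrector} and \eqref{eq:G0}, this is \eqref{eq:expansion}.
Lemma~\ref{lem:unfold} completes the proof.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem~\ref{thm:exist}]
Define $z_\eps$ by \eqref{eq:sum}, with the solution just found. It tends to
zero at infinity and solves $A_\eps z_\eps=f(z_\eps)$. Both components of
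$f(z_\eps)$ are nonnegative, and they are positive at $\xi_1$. Hence $z_\eps$
is positive by Lemma~\ref{lem:resolvent}, and it is classical by Schauder
estimates.

We have $\xi_i-P_i=O(\eps^2)$ and $a(\xi_i)-b_i=O(\eps^4)$. By
\eqref{eq:scaling} and \eqref{eq:expansion}, the function
$\widetilde w_i=Z_i-W_{a(\xi_i)}$ satisfies
$\|\widetilde w_i\|_{(s)}=O(\eps^2)$. Moreover,
\[
 (-\Delta+a(\xi_i))\widetilde w_i
 =f(Z_i)-f(W_{a(\xi_i)})+E_i-(a_i-a(\xi_i))Z_i=O(\eps^2\jp y^{2-s}).
\]
The right side is $O(\eps^2)$ in every $L^t$. The $W^{2,t}$ estimate for
$-\Delta+a(\xi_i)$ gives \eqref{eq:main}.
\end{proof}

\section{Local uniqueness}\label{sec:uniqueness}

Since $r_0$ is independent of $\eps$, it suffices to show that admissible
solutions enter $\mathcal B_{r_0}$. No rate of convergence is needed.

\begin{proposition}\label{prop:unique}
If $\widetilde z_n$ is an admissible sequence with parameters $\eps_n\to0$,
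then $\widetilde z_n=z_{\eps_n}$ for large $n$.
\end{proposition}

\begin{proof}
We omit the index $n$. Use the points $\eta_i$ of \eqref{eq:admissible} as
centers in the definitions of $a_i$ and $\chi_i$, and set
\[
 h_i=\chi_if(\widetilde z(\eta_i+\eps\,\cdot)),\qquad Z_i=R_{a_i}h_i.
\]
By \eqref{eq:admissible}, $h_i\to f(W_i)$ locally uniformly, and
Lemma~\ref{lem:decay} applies to $\widetilde z(\eps\,\cdot)$ with a fixed $L$.
With \eqref{eq:geometry}, it bounds $h_i$ by a fixed decaying exponential.
Hence $h_i\to f(W_i)$ in $Y$, and \eqref{eq:R-diff} gives $Z_i\to W_i$ in
$X$. The sum \eqref{eq:sum} is a bounded solution of
$A_\eps z=f(\widetilde z)$, so it equals $\widetilde z$. Thus $Z$ solves
\eqref{eq:split}.

It remains to arrange the orthogonality conditions. Let $\tau_i$ maximize
$\jp{Z_i(\cdot+\tau),W_i}$ over $|\tau|\le1$. These functions of $\tau$
converge uniformly to $\jp{W_i(\cdot+\tau),W_i}$, whose only maximum point is
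zero. So $\tau_i\to0$, the gradient vanishes at $\tau_i$, and
$Z_i(\cdot+\tau_i)-W_i\in X_i$. The centers $\eta_i+\eps\tau_i$ still satisfy
\eqref{eq:admissible}. Using them replaces $Z_i$ by $Z_i(\cdot+\tau_i)$, and
the first paragraph applies again. We obtain solutions $(w,\zeta)\to0$ of
\eqref{eq:split} with $w_i\in X_i$. Proposition~\ref{prop:contraction}
identifies them with the constructed ones.
\end{proof}

This completes the proof of Theorem~\ref{thm:exist}.

\section{The small spectrum of the Hessian}\label{sec:spectrum}

From now on $Z_i$, $\xi_i$ and $z_i$ belong to the solution $z_\eps$. In this
section and the next we rescale by $\eps$ and write
\[
 A=-\Delta+a(\eps\,\cdot),\qquad B=B_\eps(\eps\,\cdot),\qquad\cH=SA-B.
\]
The operator $\cH$ is unitarily equivalent to $\cH_\eps$. Let
$\mathsf t_ih=h(\cdot-\xi_i/\eps)$. All operators act in $L^2$.

\subsection{A compact operator}

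Define
\[
 K=B^{1/2}SA^{-1}B^{1/2},\qquad K_i=B_i^{1/2}SR_{b_i}B_i^{1/2}.
\]
They are self-adjoint, and compact because $B$ and $B_i$ vanish at infinity.
For $t>0$, multiplication by $B^{1/2}$ is an isomorphism
\begin{equation}\label{eq:BS}
 \ker(SA-tB)\cong\ker(I-tK),
\end{equation}
with inverse $tSA^{-1}B^{1/2}$. The same holds for $K_i$. By (W2), the
eigenvalue $1$ of $K_i$ has multiplicity $N$. Let $n_i$ be the number of
eigenvalues of $K_i$ above $1$. Choose $\gamma_0\in(0,1)$ so that no $K_i$ has
an eigenvalue other than $1$ in $[1-\gamma_0,1+\gamma_0]$.

\begin{lemma}\label{lem:K}
For small $\eps$, the operator $K$ has exactly $kN$ eigenvalues in
$(1-\gamma_0,1+\gamma_0)$ and exactly $\sum_in_i$ in $[1+\gamma_0,\infty)$.
\end{lemma}

\begin{proof}
The map $\mathcal J\psi=(\chi_i^{1/2}\mathsf t_i^{-1}\psi)_{i=1}^k$ is an
isometry. Hence $K$ and $\mathcal JK\mathcal J^*$ have the same nonzero
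eigenvalues, with multiplicities. It suffices to prove that
$\mathcal JK\mathcal J^*\to\bigoplus_iK_i$ in norm. Its $(j,i)$ entry is
\[
 (\beta_j\mathsf t_j^{-1}\mathsf t_i)\,S\,(R_{a_i}\beta_i),\qquad
 \beta_i=(\chi_iSf'(z_i))^{1/2}.
\]
By \eqref{eq:geometry} and \eqref{eq:expansion}, $\beta_i\to B_i^{1/2}$
uniformly on $\R^N$. Since the scaled centers separate, the first factor
tends strongly to $\delta_{ij}B_i^{1/2}$. Also
$R_{a_i}=R_{b_i}+R_{a_i}(b_i-a_i)R_{b_i}$, where $b_i-a_i\to0$ strongly as a
multiplier. Strong convergence becomes norm convergence after composition on
the right with the compact operator $R_{b_i}B_i^{1/2}$. This shows first that
$R_{a_i}\beta_i\to R_{b_i}B_i^{1/2}$ in norm, and then that the entry tends to
$\delta_{ij}K_i$ in norm.
\end{proof}

\subsection{The translation modes}

The functions $e_{ij}=\mathsf t_i\partial_jZ_i$ belong to $H^2$, because the
right side of \eqref{eq:split} is in $H^1$.

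\begin{lemma}\label{lem:modes}
We have $\|\cH e_{ij}\|_2=O(\eps^2)$. Moreover, the $kN\times kN$ matrices
\[
 \bigl(\jp{e_{ij},e_{hl}}\bigr),\qquad\bigl(\jp{Be_{ij},e_{hl}}\bigr),\qquad
 \eps^{-2}\bigl(\jp{\cH e_{ij},e_{hl}}\bigr)
\]
converge to $\diag(d_iI_N)$, $\diag(g_i)$ and $\diag(M_iH_i)$, respectively.
\end{lemma}

\begin{proof}
Differentiation of \eqref{eq:split} gives
\[
 (-\Delta+a_i-f'(z_i))\partial_jZ_i=-(\partial_ja_i)Z_i
 +\chi_if'(z_i)\partial_jT_i-(1-\chi_i)f'(z_i)\partial_jZ_i
 +(\partial_j\chi_i)f(z_i).
\]
By \eqref{eq:geometry}, the last three terms are $O(\omega^{-s})$. Their $L^2$
norm is $O(\eps^{s-N/2})=o(\eps^2)$. Since $\xi_i-P_i=O(\eps^2)$, the function
$\eps^{-2}\partial_ja_i$ tends to $(H_iy)_j$ and is bounded by $C\jp y$. Thus,
in $L^2$,
\[
 \mathsf t_i^{-1}e_{ij}\to\partial_jW_i,\qquad
 \eps^{-2}\mathsf t_i^{-1}\cH e_{ij}\to-(H_iy)_jSW_i.
\]
Entries belonging to different peaks tend to zero because the centers
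separate. The diagonal blocks follow from radial symmetry, from
$z_i\to W_i$ locally uniformly, and from
$-\int(H_iy)_j\partial_l(U_iV_i)=M_i(H_i)_{jl}$.
\end{proof}

We shall apply the following lemma twice, to $\cH$ and to $I-K$.

\begin{lemma}\label{lem:modes-abstract}
Let $\gamma>0$, and let $T=T_\eps$ be self-adjoint operators whose spectral
projections $\Pi$ for $(-\gamma,\gamma)$ have rank at most $n$. Suppose that
vectors $e_1,\dots,e_n$ in the domain of $T$, depending on $\eps$, satisfy
\[
 \|Te_j\|=O(\eps^2),\qquad(\jp{e_j,e_l})\to\mathsf G>0,\qquad
 \eps^{-2}(\jp{Te_j,e_l})\to\mathsf C.
\]
Then $\Pi$ has rank $n$ for small $\eps$. The eigenvalues of $T$ in
$(-\gamma,\gamma)$, divided by $\eps^2$, converge to those of
$\mathsf G^{-1/2}\mathsf C\mathsf G^{-1/2}$.
\end{lemma}

\begin{proof}
We have $\|e_j-\Pi e_j\|\le\gamma^{-1}\|Te_j\|=O(\eps^2)$. So the Gram matrix
of the $\Pi e_j$ tends to $\mathsf G$, and they form a basis of the range of
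$\Pi$. In this basis,
$\jp{T\Pi e_j,\Pi e_l}=\jp{Te_j,\Pi e_l}=\jp{Te_j,e_l}+O(\eps^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
For $w\in H^2$ we have
\begin{equation}\label{eq:HK}
 w=SA^{-1}Bw+SA^{-1}\cH w,\qquad(I-K)B^{1/2}w=B^{1/2}SA^{-1}\cH w.
\end{equation}
Suppose that $B^{1/2}w$ is orthogonal to the $kN$ eigenfunctions of $K$ for
$(1-\gamma_0,1+\gamma_0)$. The second identity gives
$\|B^{1/2}w\|_2\le C\|\cH w\|_2$. The first then gives
$\|w\|_2\le C_1\|\cH w\|_2$, with $C_1$ independent of $\eps$. For
$\gamma=1/(2C_1)$, the spectral subspace of $\cH$ for $(-\gamma,\gamma)$
contains no such $w\ne0$. Its dimension is therefore at most $kN$. Now apply
Lemmas~\ref{lem:modes} and \ref{lem:modes-abstract}.
\end{proof}

\section{The relative Morse index}\label{sec:index}

By \eqref{eq:BS}, $m_{\rm rel}(z_\eps)$ is the number of eigenvalues of $K$
above $1$. We first count them for one profile.

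\begin{lemma}\label{lem:index-one}
We have $n_i=1$.
\end{lemma}

\begin{proof}
Write $(U,V)=W_i$ and $R=R_{b_i}$. By \eqref{eq:limit},
$B_i^{1/2}(\sqrt p\,U,\sqrt q\,V)$ is an eigenfunction of $K_i$ with
eigenvalue $\sqrt{pq}>1$. So $n_i\ge1$.

Put $D=(qU^{q-1})^{1/2}R\,(pV^{p-1})^{1/2}$. Let $\psi_2\in C_c^\infty$ be
orthogonal to $V^{(p+1)/2}$, and put $h=(pV^{p-1})^{1/2}\psi_2$. Then
$\int U^qRh=\int Vh=0$. By (W1), the function
\[
 t\longmapsto\frac1{q+1}\log\int|U+tRh|^{q+1}
            -\frac p{p+1}\log\int|V^p+th|^{(p+1)/p}
\]
has a maximum at zero. It is $C^2$ near zero, because $q+1>2$ and $V$ is
bounded below on $\supp h$. At zero both integrals equal $Q(b_i)$ and have
vanishing derivative. The second derivative therefore gives
\[
 \|D\psi_2\|_2^2=q\int U^{q-1}(Rh)^2\le\frac1p\int V^{1-p}h^2=\|\psi_2\|_2^2.
\]
By density this holds for all $\psi_2\in L^2$ orthogonal to $V^{(p+1)/2}$. For
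$\psi=(\psi_1,\psi_2)$ in the corresponding hyperplane,
$\jp{K_i\psi,\psi}=2\jp{D\psi_2,\psi_1}\le\|\psi\|_2^2$. Hence $n_i\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Lemmas~\ref{lem:K} and \ref{lem:index-one}, $K$ has $k$ eigenvalues in
$[1+\gamma_0,\infty)$. For the $kN$ eigenvalues near $1$, put
$\psi_{ij}=B^{1/2}e_{ij}$. Their Gram matrix tends to $\diag(g_i)$. By
\eqref{eq:HK} and Lemma~\ref{lem:modes}, $\|(I-K)\psi_{ij}\|_2=O(\eps^2)$ and
\[
 \jp{(I-K)\psi_{ij},\psi_{hl}}=\jp{\cH e_{ij},SA^{-1}Be_{hl}}
 =\jp{\cH e_{ij},e_{hl}}+O(\eps^4).
\]
Thus Lemma~\ref{lem:modes-abstract} applies to $I-K$, with $\gamma=\gamma_0$
and $\mathsf C=\diag(M_iH_i)$. By Sylvester's law of inertia, exactly
$\sum_i\ind H_i$ of these $kN$ eigenvalues of $K$ exceed $1$.
\end{proof}

\section{The position and shape of the peaks}\label{sec:shape}

The expansions are already contained in \eqref{eq:expansion}. We record their
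consequences. Write $\Phi_i=(\Phi_i^1,\Phi_i^2)$, and let
\[
 \mathcal E_\eps=\eps^2\nabla u_\eps\cdot\nabla v_\eps+au_\eps v_\eps
        -\frac{u_\eps^{q+1}}{q+1}-\frac{v_\eps^{p+1}}{p+1},\qquad
 \vartheta=1-\frac1{p+1}-\frac1{q+1}.
\]

\begin{proposition}\label{prop:shape}
The following statements hold as $\eps\to0$.
\begin{enumerate}
\item $\xi_i=P_i-\eps^2\nu_iH_i^{-1}\nabla\Delta a(P_i)+o(\eps^2)$, and
$z_\eps(\xi_i+\eps\,\cdot)=W_i+\eps^2\Phi_i+o(\eps^2)$ in $C^2_{\rm loc}$.
\item For fixed $L>0$, each of $u_\eps$, $v_\eps$ and $u_\eps+v_\eps$ has exactly
one critical point in $B_{L\eps}(\xi_i)$. It is a nondegenerate maximum,
located at $\xi_i+o(\eps^3)$. The heights of $u_\eps$ and $v_\eps$ there are
$U_i(0)+\eps^2\Phi_i^1(0)+o(\eps^2)$ and
$V_i(0)+\eps^2\Phi_i^2(0)+o(\eps^2)$.
\item The sum $u_\eps+v_\eps$ has exactly $k$ local maximum points.
\item Against bounded continuous functions, $\eps^{-N}u_\eps^{q+1}$ and
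$\eps^{-N}v_\eps^{p+1}$ converge to $\sum_iQ(b_i)\delta_{P_i}$,
$\eps^{-N}u_\eps v_\eps$ converges to $\sum_iM_i\delta_{P_i}$, and
$\eps^{-N}\mathcal E_\eps$ converges to $\vartheta\sum_iQ(b_i)\delta_{P_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:expansion} and \eqref{eq:geometry},
$\varphi=\eps^{-2}(z_i-W_i)$ tends to $\Phi_i$ in $C^1_{\rm loc}$. It solves
\[
 \Delta\varphi=b_i\varphi+\eps^{-2}(a_i-b_i)z_i-\eps^{-2}(f(z_i)-f(W_i)).
\]
The right side is bounded in $C^1_{\rm loc}$, because $f$ is smooth on
positive pairs. Schauder estimates give convergence in $C^2_{\rm loc}$.

(2) On the half-space $y_1>0$, the functions $-\partial_1U_i$ and
$-\partial_1V_i$ are nonnegative, nonzero supersolutions of $-\Delta+b_i$
which vanish on the boundary. By the strong maximum principle and Hopf's
lemma, the origin is the only critical point of $U_i$, $V_i$ and $U_i+V_i$,
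and it is a nondegenerate maximum. This persists on $B_L$ under $C^2$
convergence. Since $\Phi_i$ is even, $\nabla z_i(0)=o(\eps^2)$. The critical
points are therefore at $y=o(\eps^2)$, and (1) gives the heights.

(3) For large fixed $L$ we have $u_\eps,v_\eps\le h_0$ outside the balls
$B_{L\eps}(\xi_i)$. There $\Delta(u_\eps+v_\eps)>0$, which excludes a local
maximum. Now use (2).

(4) Split each integral with the $\theta_i$ and substitute $x=\xi_i+\eps y$.
On $\supp\chi_i$ we have $|z_i|+|\nabla z_i|\le C\jp y^{-s}$, so dominated
convergence applies. For the energy, use
$\int(\nabla U_i\cdot\nabla V_i+b_iU_iV_i)=Q(b_i)$.
\end{proof}

\begin{remark}
The centers $\xi_i'=P_i+O(\eps^2)$ of \cite{G} make the whole remainder in
\eqref{eq:main} orthogonal to the derivatives of the profiles. With
$\tau=(\xi_i'-\xi_i)/\eps$, that condition gives
$\jp{Z_i(\cdot+\tau),\partial_jW_i}=O(\eps^4)$. The left side vanishes at
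$\tau=0$, and its derivative in $\tau$ is $d_iI_N+o(1)$. Hence
$\tau=O(\eps^4)$, and Proposition~\ref{prop:shape} holds for both choices.
\end{remark}

\section{Counting the positive solutions}\label{sec:count}

Both counting theorems allow us to choose the radii. If no choice worked, we
could let the radii tend to zero with $\eps$ and contradict
Proposition~\ref{prop:unique}.

\subsection{Profile neighborhoods}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We claim that, for some integer $n$ and all $\eps<1/n$, the set
$\mathcal U_{\eps,J}(1/n,1/n)$ contains no solution other than $z_{J,\eps}$,
for every $J$. Otherwise, along a subsequence with $J$ fixed, there are
$\eps_n<1/n$ and solutions $\widetilde z_n\ne z_{J,\eps_n}$ in
$\mathcal U_{\eps_n,J}(1/n,1/n)$. This sequence is admissible, contrary to
Proposition~\ref{prop:unique}.

Take $\delta,\rho\le1/n$ with $2\delta<\min_jU_j(0)$ and with the closed balls
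$\overline{B_\rho(P_j)}$ disjoint. For small $\eps$, the solution
$z_{J,\eps}$ lies in $\mathcal U_{\eps,J}(\delta,\rho)$. Let
$j\in J\setminus J'$. For a member of $\mathcal U_{\eps,J}$, the first
component exceeds $U_j(0)-\delta$ somewhere in $B_\rho(P_j)$. For a member of
$\mathcal U_{\eps,J'}$, it is at most $\delta+o(1)$ there. So the sets are
disjoint. The other assertions are Theorems~\ref{thm:spectrum} and
\ref{thm:index} and Proposition~\ref{prop:shape}(3).
\end{proof}

\subsection{Solutions with bounded mass}

\begin{lemma}\label{lem:bubble}
Let $\widetilde z_n$ solve \eqref{eq:system} with $\eps=\eps_n\to0$, and let
$\mathcal Q_{\eps_n}(\widetilde z_n)$ be bounded. If
$\liminf|\widetilde z_n(x_n)|>0$, then along a subsequence $a(x_n)\to b$ and
$\widetilde z_n(x_n+\eps_n\,\cdot)$ converges locally uniformly to a translate
of $W_b$.
\end{lemma}

\begin{proof}
Write $(u,v)=\widetilde z_n(x_n+\eps_n\,\cdot)$. For $\lambda<1$ close to $1$,
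define $t$ by
\[
 \frac1t=1-\frac1{p+1}-\frac\lambda{q+1}.
\]
By \eqref{eq:hyp}, $N/2<t<\infty$ and $pt>p+1$. Thus
$\Gamma_{a_*}\in L^{t/(t-1)}$. Since $u\le\Gamma_{a_*}*v^p$, the mass bound
gives
\[
 \|u\|_\infty\le C\|v^p\|_t\le C\|v\|_\infty^{p-(p+1)/t}
 =C\|v\|_\infty^{\lambda(p+1)/(q+1)}.
\]
In the same way $\|v\|_\infty\le C\|u\|_\infty^{\lambda(q+1)/(p+1)}$. Since
$\lambda^2<1$, both norms are bounded. By \eqref{eq:R}, so are the gradients.

A subsequence therefore converges locally uniformly to a nonzero,
nonnegative, bounded Lipschitz solution of \eqref{eq:limit}, with
$b=\lim a(x_n)$. By Fatou's lemma its components lie in $L^{q+1}$ and
$L^{p+1}$, so they tend to zero at infinity. The limit is positive by
Lemma~\ref{lem:resolvent} and lies in $H^2$ by Lemma~\ref{lem:decay}. Now
apply (W3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Proposition~\ref{prop:shape} gives the limit of $\mathcal Q_\eps(z_{J,\eps})$.
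It also shows that $z_{J,\eps}\in\mathcal A_{\eps,J}(\rho,\delta,\kappa)$ for
each fixed $\rho$ and small $\eps$. If the theorem were false, there would be
a fixed $J$, sequences $\eps_n,\rho_n\to0$ and solutions
$\widetilde z_n\in\mathcal A_{\eps_n,J}(\rho_n,\delta,\kappa)$ different from
$z_{J,\eps_n}$. Apply Lemma~\ref{lem:bubble} at points of
$\overline{B_{\rho_n}(P_j)}$ where $u+v\ge\delta$. Along a subsequence we
obtain $\eta_{j,n}\to P_j$ such that
\[
 \widetilde z_n(\eta_{j,n}+\eps_n\,\cdot)\to W_j
 \quad\text{locally uniformly},\qquad j\in J.
\]
By Proposition~\ref{prop:unique}, this subsequence is not admissible. So,
along a further subsequence, the error in \eqref{eq:admissible} stays bounded
away from zero at some points $x_n$. The local convergence forces
$|x_n-\eta_{j,n}|/\eps_n\to\infty$ for every $j\in J$. Hence
$\liminf|\widetilde z_n(x_n)|>0$, and Lemma~\ref{lem:bubble} yields another
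profile $W_b$ near $x_n$.

For fixed $L$, the balls of radius $L\eps_n$ about $x_n$ and the $\eta_{j,n}$
are eventually disjoint. Integrate over them, and let $n\to\infty$ and then
$L\to\infty$. We obtain
\[
 \liminf_n\mathcal Q_{\eps_n}(\widetilde z_n)\ge\sum_{j\in J}Q(b_j)+Q_*,
\]
which contradicts the definition of $\mathcal A_{\eps_n,J}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CR} The 2026 work on uniqueness and nondegeneracy for the limiting
system \eqref{eq:limit} that is cited in \cite{G} under the key
\texttt{CR2026}. Its Theorem~1.2 is quoted here as reported in \cite{G}; we
have not seen the original.
\end{thebibliography}

\end{document}
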